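# Simple-minded systems over graded Brauer graph algebras: classification and transitivity of mutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brightbill proved that perverse equivalences act transitively on the $w$-bases of the dg-stable category of a graded Brauer tree algebra of multiplicity one. We replace the tree by an arbitrary ribbon graph and classify all $w$-bases by dissections of a surface. We prove that the action is transitive whenever the graph has genus zero or at least three vertices. In every positive genus, the bound three is sharp. In the ungraded case, under the same hypothesis, it follows that stable equivalences of Morita type lift to derived equivalences.

## 1. Introduction

Fix an algebraically closed field $k$ and an integer $d\ge0$. Put $w=d+1$ and $N=d+2$.

Let $\Gamma$ be a finite connected ribbon graph with $n\geq1$ edges; loops and multiple edges are allowed. We exclude the trivial case of the tree with one edge. For a half-edge $h$, let $e(h)$ be its edge, $\iota h$ the other half of that edge, and $\sigma h$ the next half-edge at the same vertex. Choose integers $a_h\ge0$ whose sum at each vertex is $d$.

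The *graded Brauer graph algebra* $A$ has an idempotent for each edge and an arrow $\alpha_h:e(h)\to e(\sigma h)$ of degree $-a_h$ for each half-edge. Its relations are
$$\alpha_h\alpha_{\iota\sigma h}=0,\qquad c_h=c_{\iota h},$$
where $c_h=\alpha_h\alpha_{\sigma h}\cdots$ goes once around the vertex of $h$. Thus all multiplicities are one, and $A$ is symmetric with socle in degree $-d$. Regard $A$ as a dg algebra with zero differential, and put
$$\mathcal T=\mathcal T(\Gamma)=D^b_{dg}(A)/\operatorname{per}A.$$
For $d=0$ this is the stable module category.

A *$w$-simple-minded system* (SMS) is a set $\mathcal X$ of objects of $\mathcal T$ such that

- $\dim\operatorname{Hom}(X[m],Y)=\delta_{X,Y}\delta_{m,0}$ for $X,Y\in\mathcal X$ and $0\le m\le d$;
- these objects $X[m]$ generate $\mathcal T$ under extensions and direct summands.

We do not prescribe the cardinality of $\mathcal X$. Our proof shows that summands are unnecessary, so these are the $w$-bases of [B2].

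Write $\langle\mathcal S\rangle$ for the extension closure of $\mathcal S$. *Mutation* at a subset $\mathcal S\subset\mathcal X$ keeps $\mathcal S$ and replaces every other $X$ by $X'$, where
$$X'\to X[-1]\to Z\to X'[1]\tag{1}$$
is a triangle with $Z\in\langle\mathcal S\rangle$, and $\operatorname{Hom}(Z,-)\to\operatorname{Hom}(X[-1],-)$ is bijective on $\langle\mathcal S\rangle$. Mutations, their inverses and reorderings generate the action by perverse equivalences in [B2].

### Previous results

- For trees, Brightbill [B2] proved transitivity. The polygon model in this case is due to Coelho Simões [CS]; see also [J].
- Iyama–Jin [IJ] and Coelho Simões–Pauksztello–Ploog [CSPP] parametrized SMSs in negative cluster categories of Dynkin and acyclic quivers.
- For $d=0$, Chan–Koenig–Liu [CKL] lifted the SMSs of representation-finite self-injective algebras to the derived category. Zhang [Z] constructed the SMSs of domestic Brauer graph algebras and determined their cardinality.
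- Li–Chen–Liu–Xing [LCLX] proved that Brauer graph algebras which are stably equivalent of Morita type are derived equivalent. They deduced that images of the simple modules under stable equivalences of Morita type lift *up to the action of the stable Picard group*. They record that liftability itself is known only in finite representation type, and that non-liftable stable equivalences exist for some Brauer graph algebras.

### New results

**Theorem A.** For every $\Gamma$ and $d$, the SMSs of $\mathcal T$ are in bijection with the dissections of the marked surface of $\Gamma$, defined in Section 2. The bijection commutes with mutation. In particular, every SMS has exactly $n$ elements.

**Theorem B.** If $\Gamma$ has genus zero, or has at least three vertices, then mutation acts transitively on the SMSs of $\mathcal T$.

**Theorem C.** For every $d\ge0$ and $g\ge1$, there is a graded $\Gamma$ of genus $g$ with two vertices for which there are infinitely many mutation orbits.

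**Corollary D.** Let $d=0$ and let $\Gamma$ be as in Theorem B. Every SMS of $\underline{\operatorname{mod}}\,A$ is the image of the simple modules of a symmetric algebra under a derived equivalence. Every stable equivalence of Morita type between $A$ and an indecomposable self-injective algebra is induced by a derived equivalence.

The transitivity theorem of [B2] is the tree case of Theorem B. As soon as $\Gamma$ has two independent cycles, $A$ is neither representation-finite nor domestic. We do not determine which individual graphs of positive genus with one or two vertices give a transitive action.

The multiplicity-one assumption cannot simply be dropped. In characteristic two, the group algebra of the dihedral group of order eight is the Brauer graph algebra of a loop of multiplicity two. Its group of endotrivial modules is $\mathbb Z^2$ [CT]. Each element gives a one-element SMS, on which mutation acts only by shifts.

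Sections 2 and 3 treat the topology. Section 4 attaches objects to arcs. Section 5 shows that no other objects occur in an SMS, without classifying dg modules. Section 6 finishes the proofs.

## 2. The marked surface

Thicken $\Gamma$ to a compact oriented surface $\Sigma$, with a disc for each vertex and a band for each edge. After running along the band $e(h)$ from $h$ to $\iota h$, the oriented boundary passes through the corner between $\iota h$ and $\sigma\iota h$. Mark one point $(h,0)$ on this side of the band, and then points $(h,1),\dots,(h,a_{\iota h})$ in this corner. Write $p+1$ for the marked point following $p$.

Let $\widetilde\Gamma$ and $\widetilde\Sigma$ be the universal covers. Their deck group $G$ is free. A finite subtree $T\subset\widetilde\Gamma$ with $v$ vertices gives a disc $\Sigma_T\subset\widetilde\Sigma$ with $vN-2$ marked points. Adding an edge to $T$ inserts $N$ consecutive marked points.

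Hence the marked points of $\widetilde\Sigma$ are cyclically ordered, and for $p\ne q$ there is a well-defined index
$$c(p,q)=\#\{\text{marked points strictly between $p$ and $q$}\}-d\ \in\mathbb Z/N,$$
computed in any large $\Sigma_T$. It satisfies $c(q,p)=-c(p,q)$.

A *chord* is a pair $\{p,q\}$ of distinct marked points of $\widetilde\Sigma$. It is *admissible* if $c(p,q)=0$. Two chords *meet* if they share an endpoint or their endpoints interlace. Otherwise they are *disjoint*. Since $G$ is torsion-free, it acts freely on chords.

An *arc* in $\Sigma$ is an embedded path between distinct marked points, up to isotopy. It is admissible if its lifts are. A *system* is a set of pairwise disjoint admissible arcs; in particular, they share no endpoints. Systems $C$ correspond bijectively to $G$-invariant sets $\widetilde C$ of pairwise disjoint admissible chords. To see this, take geodesics in a hyperbolic metric with strictly convex boundary.

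A *piece* is a component of $\Sigma$ cut along a system. Its marked points are those which are not endpoints of the arcs cut along.

The endpoints of an admissible chord, together with all marked points on one side of it, number $0$ modulo $N$. The following rules therefore hold in every piece, and likewise in $\widetilde\Sigma$ cut along disjoint admissible chords.

- **(R1)** Moving the initial and terminal points of an arc by $s$ and $t$ marked points, without passing each other, changes its index by $t-s$.
- **(R2)** An arc cutting off a disc is admissible if and only if the number of other marked points in that disc is $d$ modulo $N$.
- **(R3)** A piece which is a disc has $d$ marked points modulo $N$.

A *cell* is a disc with exactly $d$ marked points. A *dissection* of a piece is a system cutting it into cells. The $n$ arcs crossing the bands form the *standard dissection* of $\Sigma$.

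Let a piece $W$ have genus $g$ and boundary circles $B_1,\dots,B_b$, carrying $p_1\ge\dots\ge p_b$ marked points. Define $v=v(W)$ by
$$p_1+\dots+p_b=vN-2\chi(W)=vN+4g+2b-4.\tag{2}$$
Cutting along an arc preserves the total value of $v$, and a cell has $v=1$. Thus a dissection of $W$ has $v$ cells and $v-\chi(W)$ arcs. In particular, $v(\Sigma)$ is the number of vertices of $\Gamma$, and every dissection of $\Sigma$ has $n$ arcs.

Let $\rho$ be the homeomorphism of a piece, supported near its boundary, which advances every marked point by one step. It preserves admissibility by (R1). For a subset $E$ of a dissection $C$, let $\rho_E$ be this rotation on the surface cut along $E$. The *mutation*
$$\mu_EC=E\cup\rho_E(C\setminus E)$$
is again a dissection. This is the geometric form of describing mutation as the shift in a reduced category [CSP]. A mutation inside a smaller piece is also a mutation of the larger one: add all arcs outside the smaller piece to $E$.

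If $p,r,q$ are distinct and in cyclic order, and $\{p,q\}$ and $\{p,r\}$ are admissible, then $\{r+1,q\}$ is an admissible chord. We call
$$(\{r+1,q\},\ \{p,q\},\ \{p,r\})$$
an *exact triple*.

**Lemma 2.1.** Let $E$ be a set of pairwise disjoint admissible chords, and let $\delta$ be an admissible chord disjoint from them. Suppose each end of $\delta$ has a next marked point in $\widetilde\Sigma$ cut along $E$, and let $\rho_E\delta$ join these two points. Then there is a sequence
$$\delta+1=\delta_0,\ \delta_1,\ \dots,\ \delta_j=\rho_E\delta$$
with exact triples $(\delta_{i+1},\delta_i,\varepsilon_i)$, where $\varepsilon_i\in E$.

*Proof.* Write $\delta=\{p,q\}$. To find the next point after $p$ in the cut surface, start at $x=p+1$ and replace $x$ by $r+1$ as long as some $\{x,r\}$ belongs to $E$. Disjointness gives $p<x<r<q$ in cyclic order at each replacement. Meanwhile the other end lies in the interval $(q,p]$. So each replacement is an exact triple. Then treat the other end in the same way. ∎

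## 3. Mutation of dissections

Call a piece *proper* if $v$ is a positive integer and either the piece is a disc or all $p_i\ge1$. A piece admitting a dissection is proper.

A *bridge* is an arc joining different boundary circles. By (R1), any bridge can be made admissible by moving one end.

**Lemma 3.1.** A proper piece with $g=0$ or $v\ge2$ has a dissection.

*Proof.* From a disc with $vN-2$ points, cut off cells successively. Otherwise, by induction on $-\chi$, it suffices to find a nonseparating admissible arc whose complement is proper.

If $b\ge2$, take an admissible bridge from $B_1$ to $B_2$. The new boundary circle has a marked point unless $p_1=1$. In that case (2) gives $b=4-4g-vN$. Hence $W$ is an annulus and the complement is a disc.

If $b=1$ and $g\ge1$, then $p_1-3\ge N$. By moving one end of a nonseparating arc, we can place any of $1,\dots,p_1-3$ marked points strictly between its ends. One of these positions is admissible, and both new boundary circles then have marked points. ∎

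**Theorem 3.2.** If $W$ is a proper piece with $g=0$ or $v\ge3$, then any two dissections of $W$ are related by mutations and their inverses.

*Proof.* We use induction on $v-\chi(W)$. There is nothing to prove for a cell.

If $W$ is any other disc, every dissection contains an arc cutting off a single cell. After applying a power of $\rho=\mu_\varnothing$, two given dissections share such an arc. Apply induction to its other side.

Now assume $W$ is not a disc. Call an admissible arc $\gamma$ *good* if cutting along it gives a connected proper piece. That piece has the same $v$ and no larger genus. By Lemma 3.1 and induction, dissections containing $\gamma$ exist and all lie in one mutation class $O(\gamma)$. We have:

1. $O(\rho\gamma)=O(\gamma)$.
2. Nonseparating arcs in a common dissection are good and have the same class $O$. By Lemma 3.1, this applies to two disjoint admissible arcs whose joint complement is connected and proper.

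If $b\ge2$, every dissection contains a bridge starting on $B_1$. If $b=1$, every dissection contains a nonseparating arc. It suffices to show that $O$ is constant on the good arcs of these kinds.

The *loose class* of an arc is its isotopy class when the endpoints may slide along the boundary. For a bridge $\gamma$, write $\gamma+(s,t)$ for the result of moving its ends by $s$ and $t$ steps. If $\gamma$ is admissible, the admissible arcs in its loose class are those with $s\equiv t\pmod N$. By property 1, to show that $O$ is constant on loose classes of bridges, it suffices to show invariance under moving one end by $N$ steps.

We also use a standard surgery, as in [H]:

> (S) Any two loose classes of bridges from $B_1$ to $B_2$ are joined by a chain of such classes in which consecutive members have disjoint representatives.

Indeed, if $\alpha$ and $\beta$ cross, follow $\beta$ from $B_1$ to its first crossing with $\alpha$, and then follow $\alpha$ to $B_2$. A push-off of this bridge misses $\alpha$ and crosses $\beta$ fewer times than $\alpha$ does.

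**Case 1: $b\ge3$.** Equation (2) gives $p_1\ge2$. Let $\alpha$ be an admissible bridge from $B_1$ to $B_2$, and let $\beta$ be a disjoint admissible bridge from $B_1$ to some $B_j$ with $j\ge3$.

Their joint complement is proper. This is clear if $p_1+p_2+p_j\ge5$. Otherwise $(p_1,\dots,p_b)=(2,1,\dots,1)$, and (2) gives $b=5-vN-4g$. Then $b=3$ and $g=0$, so the complement is a disc. Consequently $O(\alpha)=O(\beta)$.

Every admissible bridge of either kind has a disjoint admissible partner of the other kind: start at another marked point of $B_1$ and adjust the far end. Moving the far end of either bridge by $N$ steps preserves admissibility and disjointness. So $O$ depends only on loose classes.

If $\alpha,\alpha'$ are disjoint loose bridges from $B_1$ to $B_2$, every component of their complement touches $B_1$. Hence some loose bridge $\beta$ from $B_1$ to $B_3$ misses both. Each of the pairs $(\alpha,\beta)$ and $(\alpha',\beta)$ can be placed disjointly and admissibly, because $p_1\ge2$ and the far ends move independently. Thus $O(\alpha)=O(\alpha')$, and (S) finishes this case.

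**Case 2: $b=2$.** Here $p_1+p_2=vN+4g$, and every admissible bridge $\gamma$ is good. We first show that $O(\gamma)$ depends only on its loose class.

*(a) Suppose $v=1$.* Then $W$ is an annulus and $p_1+p_2=N$. Since $\gamma+(p_1,-p_2)=\gamma$, we have $\gamma+(N,0)=\rho^{p_2}\gamma$.

*(b) Suppose $v\ge2$ and $p_2\ge2$.* Choose $1\le s<p_1$ and $1\le t<p_2$ with $s+t=N$. The admissible bridge $\gamma'=\gamma+(s,-t)$ is disjoint from $\gamma$ and cobounds a cell with it. The remaining piece has one boundary circle, genus $g$ and parameter $v-1$. It is proper by (2), and has a dissection by Lemma 3.1. Therefore
$$O(\gamma)=O(\gamma')=O(\gamma+(N,0)).$$

*(c) Suppose $v\ge2$ and $p_2=1$.* Then $p_1\ge N+1$. Choose an arc $\eta$ with both ends on $B_1$ which cuts off an annulus containing $\gamma\cup B_2$, with $N-1$ marked points on its outer boundary. Rule (R2), applied after cutting along $\gamma$, shows that $\eta$ is admissible. The other side of $\eta$ has a dissection, as in (b). Applying (a) inside the annulus gives $O(\gamma)=O(\gamma+(0,N))$.

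If $g=0$, there is only one loose class of bridges. So suppose $g\ge1$, and hence $v\ge3$. By (S), it suffices to compare two disjoint loose bridges $\alpha,\alpha'$.

There is a nonseparating loose arc $\eta$ from $B_1$ to itself missing both. If $\alpha\cup\alpha'$ separates, take $\eta$ in a component of positive genus. Otherwise, take a push-off of the path formed by $\alpha$, a segment of $B_2$, and the reverse of $\alpha'$.

We have $p_1\ge(3N+4)/2\ge N+3$. So $\eta$ can be placed admissibly, with at least one marked point in each of the two intervals between its ends. If $p_2=1$, then $p_1\ge3N+3\ge N+5$, and we can require at least two points in each interval.

Now place $\alpha$ disjointly from $\eta$, and make it admissible by moving its end on $B_2$. Their joint complement is connected and proper. The same holds for $\alpha'$. Thus $O(\alpha)=O(\eta)=O(\alpha')$.

**Case 3: $b=1$ and $g\ge1$.** For an oriented nonseparating arc $\alpha$, let $\kappa(\alpha)$ count the marked points strictly between its initial and terminal points. An admissible $\alpha$ is good exactly when $1\le\kappa(\alpha)\le p_1-3$. Every nonseparating loose class contains a good arc, as in Lemma 3.1. Two arcs in the same oriented loose class with the same $\kappa$ differ by a power of $\rho$.

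Call two loose classes *linked* if they have disjoint representatives with alternating endpoints. Let $\alpha,\beta$ be good arcs in linked classes. There are integers $x_1,\dots,x_4\ge0$ with
$$x_1+x_2+1=\kappa(\alpha),\qquad x_2+x_3+1=\kappa(\beta),\qquad \textstyle\sum x_i=p_1-4.$$
For example, take $x_2=\min(\kappa(\alpha),\kappa(\beta))-1$.

Place the disjoint representatives with these numbers of marked points in the four gaps. They are then rotations of $\alpha$ and $\beta$, and so are admissible. Their joint complement has one boundary circle, with $p_1-4>0$ marked points. Hence $O(\alpha)=O(\beta)$. Every nonseparating class has a linked partner, so $O$ depends only on loose classes.

It remains to show that the linking graph is connected. We use Putman's argument [P]. The mapping class group of $W$ acts transitively on the vertices of this graph. It is generated by the Dehn twists about a chain of curves $z_1,\dots,z_{2g}$ and, if $g\ge2$, a boundary curve of a neighbourhood of $z_1\cup z_2\cup z_3$. These are the Humphries generators [FM, §4.4].

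View $W$ as a neighbourhood of the chain. An arc $\alpha$ across the band of $z_{2g}$ crosses $z_{2g}$ once and misses the other generating curves. So every generator except the twist $\tau$ about $z_{2g}$ fixes $\alpha$. Dragging a parallel copy of $z_{2g}$ along $\alpha$ to the boundary gives an arc $\beta$ which is linked with $\alpha$ and fixed by $\tau$. Thus $\beta$ is also linked with $\tau\alpha$. Every generator therefore preserves the component of $\alpha$, and the graph is connected. ∎

**Corollary 3.3.** Let $C$ be a dissection of $\Sigma$. Suppose a set of admissible chords contains $\widetilde C$, is closed under $\delta\mapsto\delta\pm1$, and contains the third member of an exact triple whenever it contains two. Then it contains every admissible chord.

*Proof.* An admissible chord $\delta$ joins marked points of some disc formed by finitely many cells of $\widetilde C$. By (R2), it belongs to a dissection of this disc. The disc case of Theorem 3.2 connects that dissection to the one given by $\widetilde C$. Apply Lemma 2.1 to each mutation. ∎

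## 4. Objects attached to chords

Write $(1)$ for the grading shift and $S_e$ for the simple module at an edge $e$. Graded modules give objects of $\mathcal T$, with $X(1)\cong X[1]$. Triangles in the graded stable category give triangles in $\mathcal T$. By [B1, Theorem 3.10], for graded modules $X,Y$,
$$\operatorname{Hom}_{\mathcal T}(X,Y)=\bigoplus_{i\in\mathbb Z}\underline{\operatorname{Hom}}_{\rm gr}(X,\Omega^iY(i)).\tag{3}$$

Define $H_h=e(h)A/\alpha_{\iota h}A$ and $H_{(h,j)}=H_h(-j)$. The relations give
$$\Omega H_h\cong H_{\sigma\iota h}(a_{\iota h}),$$
which is the graded form of Green's walk [Gr]. Hence $H_{p+1}\cong H_p[-1]$.

Put $\partial X=\{p:\operatorname{Hom}(H_p,X)\ne0\}$. For a graded module $X$, formula (3) gives
$$\partial X=\{(h,0)+j:\ j\in\mathbb Z,\ \underline{\operatorname{Hom}}_{\rm gr}(H_h(-j),X)\ne0\}.\tag{4}$$

The next proposition is the known polygon model [CS, B2], with the labelling made explicit.

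**Proposition 4.1.** Let $\Gamma$ be a finite tree with $n\ge2$ edges.

(a) The map $X\mapsto\partial X$ is a bijection from isomorphism classes of indecomposables to admissible chords. Write $X_\delta$ for its inverse. Then $X_\delta[-1]\cong X_{\delta+1}$, and the $S_e$ correspond to the standard chords.

(b) We have $\dim\operatorname{Hom}(X_\delta,X_\varepsilon)\le1$, and $\operatorname{Hom}(X_\delta[m],X_\delta)=0$ for $1\le m\le d$.

(c) The chords $\delta,\varepsilon$ are disjoint if and only if $\operatorname{Hom}(X_\delta[m],X_\varepsilon)=0$ for all $0\le m\le w$. Moreover, $\operatorname{Hom}(X_\delta[w],X_\varepsilon)$ is dual to $\operatorname{Hom}(X_\varepsilon,X_\delta)$.

(d) An exact triple $(\delta',\delta,\varepsilon)$ gives a triangle $X_{\delta'}\to X_\delta\to X_\varepsilon\to X_{\delta'}[1]$.

*Proof.* Delete one arrow at each vertex of $\Gamma$. The remaining arrows generate a gentle algebra $\Lambda$ whose quiver is a tree. Shifting the indecomposable projectives, which does not change $\mathcal T$, puts $\Lambda$ in degree zero and identifies $A$ with $\Lambda\oplus D\Lambda[d]$. Here $D$ is the $k$-dual.

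The algebra $\Lambda$ is derived equivalent to $kA_n$ [AH]. Keller's description of orbit categories by trivial extensions [K, Theorems 1 and 2] therefore gives
$$\mathcal T\simeq D^b(kA_n)/\tau[N],$$
where now $\tau$ is the Auslander–Reiten translation. Its Serre functor is $[-w]$, which gives the duality in (c).

Let $P_1\subset\dots\subset P_n$ be the indecomposable projectives of linearly oriented $A_n$. Put $P_0=0$ and $P=(n+1)N-2$. In the polygon model, $P_i[-a]$ corresponds to $\{a,a+1-iN\}\subset\mathbb Z/P$. Thus $P_t/P_s=\tau^{-s}P_{t-s}$ corresponds to $\{-sN,1-tN\}$.

The indecomposables of $D^b(kA_n)$ receiving a nonzero map from $P_i$ are the $P_t/P_s$ with $s<i\le t$. So, for $\delta=\{0,1-iN\}$, the space $\operatorname{Hom}(X_\delta[m],X_\varepsilon)$ is one-dimensional when
$$\varepsilon=\{-sN-m,\ 1-tN-m\},\qquad 0\le s<i\le t\le n,\tag{5}$$
and is zero otherwise. This gives (b).

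As $m$ runs from $0$ to $w=N-1$, (5) runs through the admissible chords with one end in $[1-iN,0]$ and the other in $[-P,1-iN]$. These are the chords meeting $\delta$, which proves (c). Statement (d) is the rotation of $P_i\to P_j\to P_j/P_i$.

It remains to match the labels. For a leaf edge $e$, the module $eA$ is uniserial. The almost split sequence starting at $\operatorname{rad}eA$ therefore has exactly one indecomposable nonprojective middle summand. So $S_e$ lies on the boundary of the Auslander–Reiten quiver and is a shift of $P_1$. It is also one of the $H_h$.

We may thus number the marked points so that $H_a\cong P_1[-a]$. Formula (5) with $i=1$ then gives $\partial X_\varepsilon=\varepsilon$. Finally, (4) gives $\partial S_{e(h)}=\{(h,0),(\iota h,0)\}$. ∎

Return to arbitrary $\Gamma$. Let $\widetilde A$ be the locally bounded graded algebra of $\widetilde\Gamma$. Let $\mathcal U$ be the category of finite-dimensional graded $\widetilde A$-modules, with morphisms given by the right side of (3) and with $[1]=(1)$.

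**Proposition 4.2.** Statements (a)–(d) hold in $\mathcal U$ for the chords of $\widetilde\Sigma$. The triangles in (d) come from the graded stable category of $\widetilde A$.

*Proof.* Fix finitely many modules. Since the grading is nonpositive, $\Omega$ does not raise the highest degree of a module, and $\Omega^{-1}$ does not lower its lowest degree. So only $i$ in a bounded range contribute to (3), with a bound depending only on the degrees of the modules.

For a sufficiently large finite subtree $T$, restriction to the idempotents of $T$ preserves all the projective covers, injective hulls and homomorphisms involved. It therefore identifies the morphisms among our modules in $\mathcal U$ with those in $\mathcal T(T)$. By (4), it also preserves $\partial$.

It follows that $\partial$ injects the indecomposables of $\mathcal U$ into the admissible chords, and that (b) and (c) hold on its image. The image contains the standard chords and is closed under $\delta\mapsto\delta\pm1$.

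Suppose two members of an exact triple lie in the image. The morphism between them in the triangle of Proposition 4.1(d), suitably rotated, spans a one-dimensional Hom space. So it lies in a single summand of (3) and is a stable morphism of graded modules. Its cone is a pushout along an injective hull, and is computed identically over $\widetilde A$ and over a large finite subtree. Hence the third chord lies in the image, and (d) holds. Corollary 3.3 now gives surjectivity. ∎

Write $\widetilde X_\delta$ for these objects of $\mathcal U$, and $X_\delta\in\mathcal T$ for their push-downs. Formula (3) and the usual covering formula [Ga] give
$$\operatorname{Hom}_{\mathcal T}(X_\delta[m],X_\varepsilon)=\bigoplus_{u\in G}\mathcal U(\widetilde X_\delta[m],\widetilde X_{u\varepsilon}).\tag{6}$$
In particular, $X_\delta\ne0$.

If $X_\delta\cong X_\varepsilon$, the identity of $\widetilde X_\delta$ is a sum of maps factoring through translates of $\widetilde X_\varepsilon$. Since its endomorphism ring is $k$, it follows that $\delta\in G\varepsilon$. Thus distinct admissible arcs $\gamma$ give nonisomorphic objects $X_\gamma$.

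In the situation of Lemma 2.1, statement (d) and the octahedral axiom give a triangle in $\mathcal T$:
$$X_{\rho_E\delta}\to X_\delta[-1]\to Z\to X_{\rho_E\delta}[1],\qquad Z\in\langle X_\varepsilon:\varepsilon\in E\rangle.\tag{7}$$

## 5. Every member of an SMS comes from a chord

We use Jin's description of the dg-stable category [J, §2]. It identifies $\mathcal T$ with the full subcategory of $D^b_{dg}(A)$ on objects with cohomology in degrees $[-d,0]$, modulo maps factoring through $\operatorname{add}A$. In particular, $\mathcal T$ is Hom-finite and Krull–Schmidt.

Each $X\in\mathcal T$ has a unique such representative without summands in $\operatorname{add}A$. Let $\operatorname{len}X$ be the total dimension of its cohomology. This length is additive on direct sums. By truncation, $X$ is an iterated extension of $\operatorname{len}X$ objects $S_e[m]$ with $0\le m\le d$.

Every SMS is finite. Indeed, a finite subset already generates all these $S_e[m]$, and hence generates $\mathcal T$. By orthogonality, any further member would be zero.

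We will lift an SMS through finite covers without increasing lengths. In a sufficiently deep cover, objects of bounded length come from the universal cover.

**Lemma 5.1 (rigidity).** Let $\theta_t$, for $t\in k^*$, be automorphisms of $A$ multiplying each arrow by a fixed integer power of $t$. If $X$ belongs to an SMS $\mathcal X$, then $\theta_t^*X\cong X$ for all $t$.

*Proof.* A *family* $(Y_t)$ is a dg $A\otimes k[U]$-module which is finite free over $k[U]$, where $U\subset k^*$ is a Zariski neighbourhood of $1$. We first describe $\operatorname{Hom}_{\mathcal T}(Z,Y_t)$ for a fixed object $Z$.

If the lowest cohomology of $Z$ is in degree $a$, choose a map $Z\to I$ which is injective on $H^a$, where $I$ is a finite sum of copies of $DA[-a]\cong A[-a-d]$. Its fibre $Z^1$ has cohomology in degrees greater than $a$. Iterating gives maps
$$\cdots\to Z^2\to Z^1\to Z$$
which are isomorphisms in $\mathcal T$.

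A fixed perfect object lies in the thick subcategory generated by $DA$, so it receives no nonzero map from $Z^r$ for large $r$. Therefore
$$\operatorname{Hom}_{\mathcal T}(Z,Y)=\varinjlim_r\operatorname{Hom}_{D^b_{dg}(A)}(Z^r,Y).$$
The transition maps are bijective once the cohomology of $Z^r$ lies above that of $Y$. So a single $r$ works for all members of a family.

Choose a bounded-above semifree resolution $Q$ of $Z^r$ with finitely many generators in each degree. Then
$$\operatorname{Hom}_{\mathcal T}(Z,Y_t)=H^0\operatorname{Hom}_A(Q,Y_t).$$
These Hom complexes are the fibres of one complex of finite free $k[U]$-modules. This has two consequences.

- The dimension of $\operatorname{Hom}_{\mathcal T}(Z,Y_t)$ is upper semicontinuous in $t$.
- If it is constant near $1$, then so are the ranks of the two adjacent differentials. Every morphism $Z\to Y_1$ then extends to a family of chain maps $Q\to Y_t$ near $1$. These factor through a fixed finite-dimensional truncation quasi-isomorphic to $Q$, so their cones again form a family.

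Now take $Y_t=\theta_t^*X$. For $t$ near $1$, semicontinuity shows that all the spaces $\operatorname{Hom}(Z[m],Y_t)$, with $Z\in\mathcal X$ and $0\le m\le d$, vanish except for $\operatorname{Hom}(X,Y_t)$. That space has dimension at most one. It is nonzero because $Y_t\ne0$ and $\mathcal X$ generates.

So the identity extends to maps $X\to Y_t$. Their cones $C_t$ form a family with $C_1=0$ in $\mathcal T$. Semicontinuity and generation give $C_t=0$ near $1$. The subgroup $\{t:\theta_t^*X\cong X\}$ is therefore cofinite in the infinite group $k^*$, and so equals $k^*$. ∎

Fix a prime $\ell\ne\operatorname{char}k$.

**Lemma 5.2.** Let $q:\Gamma'\to\Gamma$ be a connected Galois cover of degree $\ell$, and let $X$ belong to an SMS $\mathcal X$ of $\mathcal T(\Gamma)$. Then $X\cong q_*X'$, where $X'$ belongs to an SMS of $\mathcal T(\Gamma')$ and $\operatorname{len}X'\le\operatorname{len}X$.

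*Proof.* Since $G$ is free, the homomorphism $G\to\mathbb Z/\ell$ defining the cover lifts to $\mathbb Z$. View arrows as paths between midpoints of edges. A cocycle representing this lift gives an auxiliary $\mathbb Z$-grading of $A$, because each cycle $c_h$ is contractible. Let $\theta_t$ be the corresponding automorphisms.

Dg modules for $\Gamma'$ are dg $A$-modules with a compatible auxiliary $\mathbb Z/\ell$-grading. Push-down $q_*$ and pull-up $q^*$ are exact and biadjoint, and preserve perfect objects. They induce biadjoint functors on the dg-stable categories. We have
$$q_*q^*Y=\bigoplus_{\zeta^\ell=1}\theta_\zeta^*Y,$$
and $q^*q_*Y'$ is the sum of the deck translates of $Y'$.

For $Y,Z\in\mathcal X$, Lemma 5.1 gives
$$\operatorname{Hom}(q^*Y[m],q^*Z)\cong\operatorname{Hom}(Y[m],Z)^{\oplus\ell}.$$
The algebra $\operatorname{End}(q^*Y)=\bigoplus_\zeta\operatorname{Hom}(Y,\theta_\zeta^*Y)$ is graded by a cyclic group of order $\ell$, and each component is spanned by a unit. It is therefore $k[x]/(x^\ell-\lambda)\cong k^\ell$ for some $\lambda\ne0$.

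Thus the indecomposable summands of all the $q^*Y$ satisfy the orthogonality condition. They also generate, since every $Y'$ is a summand of $q^*q_*Y'$. So they form an SMS.

Write $q^*X=X_1\oplus\dots\oplus X_\ell$. The objects $q_*X_i$ are nonzero and have sum $X^{\oplus\ell}$, so each is isomorphic to $X$. Hence $q^*X$ is the sum of the deck translates of $X_1$, and
$$\ell\operatorname{len}X_1=\operatorname{len}q^*X\le\ell\operatorname{len}X.$$
Take $X'=X_1$. ∎

**Lemma 5.3.** For every $L$ there is a finite set $F_L\subset G\setminus\{1\}$ with the following property. Let $G'$ be a normal subgroup of finite index disjoint from $F_L$. Then every object of length at most $L$ in $\mathcal T(\widetilde\Gamma/G')$ is a direct sum of push-downs $X'_\delta$ of objects $\widetilde X_\delta$.

*Proof.* We prove the statement for iterated extensions of at most $L$ objects $S_e[m]$ with $0\le m\le d$. We show simultaneously that the chords needed lie in a finite union $K_L$ of $G$-orbits, independent of $G'$. Start with $F_0=K_0=\varnothing$.

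By induction, an extension of $L+1$ such objects is the cone of a map
$$f:X'_\varepsilon\to\bigoplus_iX'_{\delta_i},\qquad \delta_i\in K_L.$$
Here $X'_\varepsilon$ is some $S_e[m-1]$, so $\varepsilon$ can be taken in a fixed finite union of $G$-orbits.

For each pair of orbit representatives $\varepsilon,\delta$, the set
$$\{u\in G:\mathcal U(\widetilde X_\varepsilon,\widetilde X_{u\delta})\ne0\}$$
is finite by (6). Obtain $F_{L+1}$ by adding to $F_L$ all the elements $u_1u_2^{-1}$, with $u_1\ne u_2$ in one of these sets.

If the normal subgroup $G'$ avoids $F_{L+1}$, then each orbit $G'\delta_i$ contains at most one chord whose object receives a nonzero map from $\widetilde X_\varepsilon$. Choose each $\delta_i$ suitably within its orbit. Formula (6) for $G'$ then shows that $f$ lifts to $\mathcal U$.

By (b), each component of the lift lies in a single summand of (3). After changing the graded representatives of the targets, the lift is thus a stable morphism of graded modules. Its cone pushes down to the cone of $f$.

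Finally, change bases among repeated targets, split off the targets on which the lift is zero, and rescale. By (b), what remains is determined by a subset of the finitely many chords in $K_L$ whose objects receive a nonzero map from $\widetilde X_\varepsilon$. So only finitely many new $G$-orbits occur among the summands of the cones. Add them to $K_L$ to obtain $K_{L+1}$. ∎

**Proposition 5.4.** Every member $X$ of an SMS is isomorphic to some $X_\delta$.

*Proof.* Put $L=\operatorname{len}X$. Free groups are residually finite $\ell$-groups, so some normal subgroup $G'$ of $\ell$-power index avoids $F_L$. The cover $\widetilde\Gamma/G'\to\Gamma$ is a tower of Galois covers of degree $\ell$. By Lemma 5.2, $X$ is the push-down of an indecomposable object of length at most $L$ on this cover. Apply Lemma 5.3. ∎

## 6. Proofs of the main results

### Proof of Theorem A

For a system $C$, write $X_C=\{X_\gamma:\gamma\in C\}$. By (6), (b) and (c), a set of objects $X_\delta$ satisfies the orthogonality condition exactly when the corresponding $G$-invariant set of chords is pairwise disjoint. By Proposition 5.4, every SMS is therefore $X_C$ for a unique system $C$.

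*If $X_C$ is an SMS, then $C$ is a dissection.* No admissible chord $\varepsilon$ is disjoint from all of $\widetilde C$. Otherwise $X_\varepsilon$ would receive no nonzero map from the generators, and would be zero. By (R2) and (R3), every disc piece of $C$ is therefore a cell.

Suppose some piece is not a disc. A boundary circle of this piece is essential in $\Sigma$, so it lifts to a line. If the circle has a marked point, the line has infinitely many. Then (R2) supplies an admissible chord disjoint from $\widetilde C$, which is impossible.

So the line runs along chords $\{x_i,y_i\}\in\widetilde C$, for $i\in\mathbb Z$, with $x_{i+1}=y_i+1$. For $r\ge1$, the chord $\varepsilon_r=\{x_0,y_r\}$ is admissible and meets just two chords of $\widetilde C$. Hence
$$\dim\operatorname{Hom}(X_\gamma[m],X_{\varepsilon_r})\le2\qquad(\gamma\in C,\ 0\le m\le d).$$
By generation, $\dim\operatorname{Hom}(Z,X_{\varepsilon_r})$ is bounded in $r$ for each $Z\in\mathcal T$.

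On the other hand, by (c) and (6),
$$\sum_e\sum_{m=0}^{w}\dim\operatorname{Hom}(S_e[m],X_{\varepsilon_r})$$
is at least the number of standard chords meeting $\varepsilon_r$. This number tends to infinity, because $y_r$ leaves every compact set. The contradiction shows that $C$ is a dissection.

*If $C$ is a dissection, then $X_C$ is an SMS.* Put
$$\mathcal F=\langle X_C\rangle,\qquad\mathcal E=\langle X_C[m]:0\le m\le d\rangle.$$
Take $\delta\in\widetilde C$ and let $E=\widetilde C\setminus\{\delta\}$. The two cells adjacent to $\delta$ form a disc with $2w$ marked points, in which $\delta$ is a diameter. So $\rho_E^w\delta=\delta$. Applying (7) $w$ times gives
$$X_\delta[-1]\in X_\delta[d]*\mathcal F[d]*\cdots*\mathcal F[1]*\mathcal F\subset\mathcal E,$$
where $*$ denotes extension.

Therefore $\mathcal E[-1]\subset\mathcal E$, and the increasing union $\bigcup_j\mathcal E[j]$ is a triangulated subcategory. By Corollary 3.3 and (d), it contains every $X_\varepsilon$. So one $\mathcal E[j]$ contains all the $S_e[m]$ with $0\le m\le d$. These generate $\mathcal T$ under extensions. Thus $\mathcal E[j]=\mathcal T$, and so $\mathcal E=\mathcal T$. No direct summands were needed.

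*Compatibility with mutation.* Let $E\subset C$ and $\gamma\in C\setminus E$. The arc $\rho_E\gamma$ is disjoint from $E$. By (c) and (6),
$$\operatorname{Hom}(X_{\rho_E\gamma}[m],\langle X_E\rangle)=0\qquad(m=0,1).$$
So the triangle (7), taken for $\widetilde E$ and a lift of $\gamma$, has the property required in (1). The mutation of $X_C$ at $X_E$ therefore exists and equals $X_{\mu_EC}$.

Finally, every dissection of $\Sigma$ has $n$ arcs. ∎

### Proof of Theorem B

The piece $\Sigma$ is proper, and $v(\Sigma)$ is the number of vertices of $\Gamma$. Combine Theorem A with Theorem 3.2. ∎

### Proof of Theorem C

We use an automorphism which fixes everything reachable by mutation. Dugas used this kind of obstruction for silting mutation [D2].

Let $\Gamma$ have half-edges $(\pm,i)$ for $i\in\mathbb Z/(2g+2)$, with
$$\sigma(\pm,i)=(\pm,i+1),\qquad\iota(\pm,i)=(\mp,i).$$
Choose the grading with $a_{(+,i)}=a_{(-,i)}$. There are two vertices and $2g+2$ edges, and $\sigma\iota$ has two cycles. So $\Sigma$ has genus $g$ and two boundary circles. Every standard arc is a bridge.

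The map $\iota$ is an automorphism of the graded ribbon graph. It induces an orientation-preserving homeomorphism $J$ which exchanges the boundary circles and reverses every standard arc. If every arc of a dissection is $J$-invariant, the same holds after a mutation or its inverse, because $J\rho_E\gamma=\rho_{JE}J\gamma$. Hence every arc occurring in the mutation class of the standard dissection $C_0$ is $J$-invariant.

Let $R$ rotate only $B_1$ by $N$ steps. By (R1) it preserves admissibility, so it permutes the dissections and their mutation classes. For $\gamma\in C_0$,
$$R^j\gamma=\gamma+(jN,0),\qquad JR^j\gamma=\gamma+(0,jN).$$
If these arcs were equal for some $j\ne0$, nonzero powers of the two boundary loops would be freely homotopic. This is impossible because $\Sigma$ is not an annulus.

So $R^jC_0$ is not mutation equivalent to $C_0$ for $j\ne0$. The dissections $R^jC_0$ therefore lie in pairwise distinct classes. Apply Theorem A. ∎

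### Proof of Corollary D

We use three known results.

- A mutation, or inverse mutation, of the simple modules of a symmetric algebra is the image of the simple modules of another algebra under a derived equivalence. This is Okuyama's lemma and its dual; see [D1, §5].
- That algebra is again symmetric. The derived equivalence can be taken to be standard, and then it induces a stable equivalence of Morita type [R].
- A stable equivalence of Morita type between indecomposable nonsimple self-injective algebras which sends simple modules to simple modules is induced by a Morita equivalence [L, Theorem 2.1].

Triangle equivalences commute with mutation. So Theorem B and the first two results give the first assertion, by induction on the number of mutations.

Now let $F:\underline{\operatorname{mod}}\,B\to\underline{\operatorname{mod}}\,A$ be of Morita type, with $B$ indecomposable and self-injective. The image of the simple $B$-modules is an SMS. It is therefore also the image of the simple modules of some algebra under a stable equivalence $F'$ induced by a standard derived equivalence. By the third result, $F'^{-1}F$ is induced by a Morita equivalence. Hence $F$ is induced by a derived equivalence. ∎
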